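\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\G}{\Gamma}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\hC}{\widehat{\mathcal{C}}}
\newcommand{\hd}{\hat d}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\Sep}{\operatorname{Sep}}
\newcommand{\lk}{\operatorname{lk}}

\title{Artin groups with a missing edge: hyperbolic curve graphs and automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We cone off the fixed sets in the clique-cube complex of an Artin group $A_\G$ and use the resulting graph to study automorphisms. We prove that $\Aut(A_\G)$ is acylindrically hyperbolic when $A_\G$ is irreducible and $\G$ is not a clique, provided that $A_\G$ is of FC-type or that its parabolic subgroups are closed under intersection. We also prove Morris-Wright's conjecture, that the complex of parabolic subgroups is hyperbolic, for FC-type groups of infinite type.
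\end{abstract}

\maketitle

\section{Introduction and Background}

We start with the groups to be studied. Let $\G$ be a finite simplicial graph with vertex set $S$, in which each edge $\{s,t\}$ carries an integer $m_{st}\geq 2$. The \emph{Artin group} $A=A_\G$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having length $m_{st}$. Adding the relations $s^2=1$ gives the \emph{Coxeter group} $W$. The group $A$ is of \emph{finite type} if $W$ is finite, and is \emph{irreducible} if $S$ cannot be split into two non-empty sets that commute with each other. A subset $X\subseteq S$ generates subgroups $A_X$ and $W_X$, whose conjugates are called \emph{parabolic}. If $A_T$ is of finite type for every clique $T$, then $A$ is of \emph{FC-type}.

We say that $A$ has the \emph{intersection property} if any two parabolic subgroups intersect in a parabolic subgroup. This holds in finite type \cite{CGGW}, in large type \cite{CMV}, and for $(2,2)$-free two-dimensional groups \cite{Bl}. A proof for all Artin groups has been announced in the preprint \cite{OAI}.

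Charney and Morris-Wright \cite{CM} showed that $A$ is acylindrically hyperbolic when $\G$ has at least two vertices and is not a join. Their idea was to work in the clique-cube complex of Godelle and Paris \cite{GP}. There the poorly understood clique subgroups appear only as vertex stabilizers, and missing edges of $\G$ produce hyperplanes that cannot cross. The theorem has since been extended to all irreducible groups whose graph is not a clique \cite{KO}; see also \cite{CMM}. We apply the same idea to two other problems.
\medskip

\noindent{\bf Problems:}
\begin{enumerate}
\item Is the automorphism group of such an Artin group acylindrically hyperbolic?
\item For $A$ of FC-type, is the complex of parabolic subgroups hyperbolic?
\end{enumerate}
\medskip

The first is the case of Artin groups in a question of Genevois \cite{Ge1}, who asked whether acylindrical hyperbolicity passes from a finitely generated group to its automorphism group. The answer is known to be positive for right-angled Artin groups \cite{Ge3}, for free products \cite{GH}, and for many graphs with a separating vertex \cite{JMS}. Other known cases come from explicit descriptions of the automorphisms, chiefly in large type. No such description is needed here.

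The complex in the second problem is an analogue of the curve complex. It was defined in finite type in \cite{CGGW}. Morris-Wright \cite{MW} extended it to FC-type and conjectured that it is hyperbolic. The closest earlier results concern the extension graph of a right-angled Artin group \cite{KK} and the coned-off Deligne complex of a two-dimensional group of hyperbolic type \cite{MP}.

In Section 3 we join two vertices of the clique-cube complex whenever a non-trivial element fixes both, and we prove that the resulting graph is hyperbolic. This answers (2) positively for every FC-type group of infinite type with connected graph (Theorem \ref{thm:curve}). Section 4 describes how individual elements act on the new graph. In Section 5 we show that all automorphisms act on it coarsely. We deduce that \emph{if $A$ is irreducible, $\G$ is not a clique, and $A$ is of FC-type or has the intersection property, then $\Aut(A)$ is acylindrically hyperbolic} (Theorem \ref{thm:aut}). Our proofs do not use \cite{OAI}. Granting that preprint, the last hypothesis is automatic, and (1) has a positive answer for every irreducible Artin group whose graph is not a clique. The method says nothing when $\G$ is a clique.

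\section{Cosets and the Clique-Cube Complex}

Write $n=|S|$, let $\theta:A\to W$ be the projection, and let $\kappa:W\to A$ send an element to the positive lift of any of its reduced words. Elements of $\ker\theta$ are called \emph{pure}. For $K\subseteq S$, let $K^\perp$ be the set of generators outside $K$ that commute with all of $K$. A \emph{standard coset} is a left coset $gA_X$; its stabilizer is $gA_Xg^{-1}$. We use the following facts freely.
\begin{itemize}
\item $A_X$ is the Artin group of the subgraph spanned by $X$, and $A_X\cap A_Y=A_{X\cap Y}$ \cite{vdL}.
\item A parabolic subgroup contained in $A_X$ is a parabolic subgroup of $A_X$ \cite{BP}. So the intersection property passes to $A_X$, and nested parabolic subgroups with the same rank, or the same image in $W$, are equal.
\item A double coset of $W_X$ and $W_Y$ has a unique shortest element $w$. Each of its elements can be written $uwu'$ with $u\in W_X$, $u'\in W_Y$ and lengths adding. Also $W_X\cap wW_Yw^{-1}=W_{X\cap wYw^{-1}}$ \cite{So}.
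\end{itemize}

We also need the retraction $\pi_K:A\to A_K$ of \cite{CP,BP,Go}. Read a word from left to right. On reaching a letter $s^{\pm1}$ after a prefix $p$, let $v$ be the shortest element of $W_K\theta(p)$. Replace the letter by $(vsv^{-1})^{\pm1}$ if $vsv^{-1}\in K$, and delete it otherwise. This gives a well-defined map of sets that is the identity on $A_K$.

\begin{lemma}\label{retract}
Let $K,Y\subseteq S$ and $g\in A$.
\begin{enumerate}
\item If $\theta(g)\in W_K$, then $\theta(\pi_K(g))=\theta(g)$. If $\theta(g)\in W_{K\cup K^\perp}$ and $k\in A_K$, then $\pi_K(gk)=\pi_K(g)k$.
\item Let $w$ be the shortest element of $W_K\theta(g)W_Y$. Then $\pi_K(gA_Y)$ lies in one coset of $A_{K\cap wYw^{-1}}$. If $gA_Y$ meets $A_K$, then $\pi_K(gA_Y)\subseteq gA_Y$.
\item If $g$ is pure and normalizes $A_K$, then $\pi_K(g)^{-1}g$ centralizes $A_K$.
\end{enumerate}
\end{lemma}

\begin{proof}
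The first statement of (1) is in \cite{Go}. For the second, note that $v\in W_{K^\perp}$ while we read $k$, so the letters of $k$ are unchanged. For (2), append a word in $Y$ to $g$. While we read it, $v$ lies in $wW_Y$. Each surviving letter therefore lies in $W_K\cap wW_Yw^{-1}$, and hence in $K\cap wYw^{-1}$. If $gA_Y$ meets $A_K$, take $g\in A_K$ and $w=1$. Part (3) is \cite[Lemma 2.4]{BP}.
\end{proof}

A \emph{bridge} between two disjoint standard cosets is a standard coset that meets both and is minimal under inclusion with this property. The next result is the algebraic core of the paper. Its first part is related to Huang's four-wheel condition \cite{Hu}.

\begin{proposition}\label{bridge}
Suppose that $A$ has the intersection property. Let $E,F$ be disjoint standard cosets, and let $D$ be the intersection of their stabilizers.
\begin{enumerate}
\item All bridges between $E$ and $F$ have the same stabilizer $P$, and $P\neq1$.
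\item Some $u\in P$ centralizes $D$ and satisfies $uE\neq E$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix a bridge. After translating, it is $A_K$, with $E=A_X$ and $F=gA_Y$ for some $g\in A_K$. Since $E\cap F=\emptyset$, we have $K\ne\emptyset$. Put $N=K\cup K^\perp$.

No irreducible component $K_1$ of $K$ lies in $X$. Otherwise write $g=g_1g_2$ with $g_1\in A_{K_1}$ and $g_2\in A_{K\smallsetminus K_1}$. The smaller coset $g_1A_{K\smallsetminus K_1}$ would meet both $E$ and $F$.

Let $aA_{K'}$ be any bridge, with $a\in A_X$. We claim that $K'=K$ and $\theta(a)\in W_N$. Let $w$ be the shortest element of $W_K\theta(a)W_{K'}$. By Lemma \ref{retract}(2), the set $\pi_K(aA_{K'})$ meets $E$ and $F$ and lies in a coset of $A_{K\cap wK'w^{-1}}$. Minimality gives $K\subseteq wK'w^{-1}$. By symmetry $|K|=|K'|$, so $K=wK'w^{-1}$.

Let $L$ be the set of generators occurring in a reduced word for $w$. Since $\theta(a)\in W_X$, we have $L\subseteq X$. For $k\in K\smallsetminus L$ we have $kw=wk'$ with $k'\in K'$, and comparing letters gives $k'=k$. Thus $w\in W_L\cap kW_Lk=W_{L\cap kLk}$, so $k$ commutes with all of $L$. It follows that $K\cap L$ is a union of components of $K$. As it lies in $X$, it is empty. Hence $L\subseteq K^\perp$, and the claim follows.

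Next choose $k\in A_K$ with $ak\in F$. By Lemma \ref{retract}, $\pi_K(a)\in A_X$ and $\pi_K(a)k=\pi_K(ak)\in F$. So $a\pi_K(a)^{-1}$ stabilizes $E$ and $F$, and it carries $A_K$ to $aA_K$. Therefore $D$ acts transitively on bridges.

Now let $d\in D$. The claim, applied to the bridge $dA_K$, gives $\theta(d)\in W_N$. Hence $\pi_N(d)g=\pi_N(dg)\in F$ and $\pi_N(d)\in A_X$. So $\pi_N(d)$ lies in $D\cap A_N$, and it has the same image in $W$ as $d$. The parabolic subgroups $D\cap A_N\leq D$ thus have the same image in $W$, which gives
\[D\leq A_N=A_K\times A_{K^\perp}.\]
In particular $D$ normalizes $A_K$. This proves (1), with $P=A_K$.

The projection of $D$ to the factor $A_K$ lies in $D_0=A_{X\cap K}\cap gA_{Y\cap K}g^{-1}$. For (2) it suffices to find $u\in A_K\smallsetminus A_X$ centralizing $D_0$. The group $D_0$ is parabolic in each of the two groups defining it. After translating by an element of $A_{X\cap K}$ and multiplying $g$ on the right by an element of $A_{Y\cap K}$, we may assume that $D_0=A_Z=gA_{Z'}g^{-1}$ with $Z\subseteq X\cap K$ and $Z'\subseteq Y\cap K$.

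Write $\theta(g)=vw$, where $v\in W_Z$ and $w$ is now the shortest element of $W_Z\theta(g)=\theta(g)W_{Z'}$. Then $wZ'w^{-1}=Z$. Conjugation by $\kappa(w)$ induces the same bijection $Z'\to Z$, and conjugation by $\kappa(w^{-1})$ induces its inverse. So $u_1=\kappa(w)\kappa(w^{-1})$ centralizes $A_Z$. The element $b=\kappa(v)^{-1}g\kappa(w)^{-1}$ is pure and normalizes $A_Z$, so $u_2=\pi_Z(b)^{-1}b$ also centralizes $A_Z$. Both $u_i$ lie in $A_K$.

Suppose that both lie in $A_X$. Then $\pi_X$ deletes no letter of the positive word $u_1$, since it preserves the exponent sum of $u_1$. All the letters of this word therefore lie in $X$, and $\kappa(w)\in A_X$. But then $g=\kappa(v)\pi_Z(b)u_2\kappa(w)$ lies in $E\cap F$, a contradiction.
\end{proof}

We turn to the geometry. The \emph{clique-cube complex} $\CC$ has a vertex for each coset $gA_T$, where $T$ is a clique or is empty. It has a cube for each interval $[gA_T,gA_{T'}]$ with $T\subseteq T'$. It is CAT(0) \cite{GP}, and $A$ acts on it cocompactly. Let $G_x$ denote the stabilizer of a vertex $x$. Call $|T|$ the \emph{height} of $gA_T$. An edge from $gA_T$ up to $gA_{T\cup\{s\}}$ has \emph{type} $s$.

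Parallel edges have the same type and direction, and hyperplanes of the same type never cross. So no hyperplane crosses one of its translates, and the stabilizer of a hyperplane preserves both of its sides. The hyperplanes of type $s$ are dual to a tree $\mathcal T_s$, on which $A$ acts transitively on edges and without inversions. Sending the edge above to $gA_{\lk(s)}$ identifies these hyperplanes equivariantly with the cosets of $A_{\lk(s)}$. Indeed, this coset is unchanged across a square, and for $t\in\lk(s)$ the edges of type $s$ at $gA_\emptyset$ and $gtA_\emptyset$ are parallel.

Let $d$ be the edge-path metric on $\CC$, and let $\Sep(x,y)$ be the set of hyperplanes separating $x$ from $y$. Let $I(x,y)$ be the union of the edge-path geodesics from $x$ to $y$; it is finite and convex. If $Z$ is a convex subcomplex, the \emph{gate} of $x$ is its closest vertex in $Z$. The hyperplanes between $x$ and its gate are those that separate $x$ from $Z$. The hyperplanes between the gates of $x$ and $y$ are the members of $\Sep(x,y)$ that cross $Z$.

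If $a\in A$ fixes $x$ and $y$, then it stabilizes each member of $\Sep(x,y)$, because those of a given type are linearly ordered. So $\Fix(a)$ is convex. When $\Fix(a)\neq\emptyset$, the $a$-invariant hyperplanes are exactly those crossing $\Fix(a)$: the gate of a fixed vertex in an invariant half-space is fixed. When $\Fix(a)=\emptyset$, the element $a$ translates along a bi-infinite edge-path geodesic, called an \emph{axis} \cite{Ha}.

\section{Hyperbolicity}

From now on we assume that \emph{$A_T$ has the intersection property for every clique $T$}. This holds if $A$ is of FC-type or has the intersection property itself.

\begin{definition}
The graph $\hC$ has the same vertices as $\CC$. Two distinct vertices $x,y$ are adjacent if they are adjacent in $\CC$ or if $G_x\cap G_y\neq1$. We write $\hd$ for its metric.
\end{definition}

The plan is to show that every thick rectangle of $\CC$ is small in $\hC$. This route to the hyperbolicity of a cone-off goes back to Genevois \cite{Ge2}. A \emph{peak} is a vertex together with two downward edges that do not span a square. The two hyperplanes dual to these edges are distinct and do not cross.

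\begin{lemma}\label{peak}
Let $h_1,h_2$ be the hyperplanes of a peak. The corresponding cosets $E,F$ are disjoint. If every vertex of an edge path has downward edges dual to both $h_1$ and $h_2$, then some non-trivial element fixes the whole path.
\end{lemma}

\begin{proof}
Let $s_1,s_2$ be the types of the two hyperplanes, and suppose that $g\in E\cap F$. If $s_1=s_2$, then $h_1=h_2$. Otherwise $s_1,s_2$ lie in a common clique, and $h_1,h_2$ cross in the square $[gA_\emptyset,gA_{\{s_1,s_2\}}]$. Both are impossible.

Each vertex $v$ of the path is a clique coset meeting $E$ and $F$. Apply Proposition \ref{bridge}(1) inside this coset. All bridges contained in $v$ have the same stabilizer $P_v$, and $1\neq P_v\leq G_v$. Of two consecutive vertices, one contains the other, so they contain a common bridge. Hence $P_v$ is constant along the path.
\end{proof}

Put $\lambda=4n+1$.

\begin{lemma}\label{rectangle}
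Suppose that $d(x,x')>2n$. Then some geodesic from $x$ to $x'$ passes through a peak within distance $2n$ of $x$. If, in addition, every member of $\Sep(x,y)$ crosses every member of $\Sep(x,x')$, then $\hd(x,y)\leq\lambda$.
\end{lemma}

\begin{proof}
Choose a geodesic from $x$ to $x'$ whose sum of heights is least. Wherever it goes up and then down, it has a peak, for otherwise we could lower it across a square. Heights lie between $0$ and $n$, so this happens at some vertex $v$ with $d(x,v)\leq2n$.

Under the crossing hypothesis, the two intervals span a product $I(x,y)\times I(x,x')$ in $\CC$. The copy through $v$ of a geodesic from $x$ to $y$ satisfies the hypothesis of Lemma \ref{peak}. Its ends are thus at $\hd$-distance at most $1$, and they lie within $2n$ of $x$ and $y$ respectively.
\end{proof}

\begin{lemma}\label{invariant}
If some $a\neq1$ stabilizes every member of $\Sep(x,y)$, then $\hd(x,y)\leq\lambda$.
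\end{lemma}

\begin{proof}
If $a$ fixes a vertex, let $x',y'$ be the gates of $x,y$ in $\Fix(a)$. Otherwise let $x'=a^jx$ and $y'=a^jy$, with $j$ so large that $d(x,x')>2n$. In both cases each member of $\Sep(x,y)$ separates $\{x,x'\}$ from $\{y,y'\}$, and each member of $\Sep(x,x')=\Sep(y,y')$ separates $\{x,y\}$ from $\{x',y'\}$. So the two families cross. If $d(x,x')>2n$, apply Lemma \ref{rectangle}. If not, we are in the first case, and $\hd(x,y)\leq 2n+1+2n$.
\end{proof}

\begin{proposition}\label{hyperbolic}
The graph $\hC$ is hyperbolic. Moreover, there is $B\geq1$ such that
\begin{equation}\label{between}
\hd(x,p)+\hd(p,y)\leq\hd(x,y)+2B\qquad\text{for all vertices } p\in I(x,y).
\end{equation}
\end{proposition}

\begin{proof}
We use the following criterion \cite[Proposition 3.1]{Bow}. In a connected graph, suppose that each pair of vertices $x,y$ lies in a chosen connected subgraph $L(x,y)$. Suppose that $L(x,y)$ has uniformly bounded diameter when $x,y$ are equal or adjacent, and always lies in a uniform neighborhood of $L(x,z)\cup L(z,y)$. Then the graph is hyperbolic, and $L(x,y)$ is uniformly Hausdorff close to every geodesic from $x$ to $y$.

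Take $L(x,y)=I(x,y)$. The first condition holds because fixed sets are convex. For the second, choose a geodesic $\gamma$ of $\CC$ from $x$ to $y$ through the median of $x,y,z$. It lies in $I(x,z)\cup I(z,y)$. Given $p\in I(x,y)$, take $q\in\gamma$ with $d(x,q)=d(x,p)$, and let $m$ be the median of $x,p,q$. Each member of $\Sep(m,p)$ crosses each member of $\Sep(m,q)$, since $x,p,q,y$ occupy the four quadrants. Also $d(m,p)=d(m,q)$. If this number is at most $2n$, then $\hd(p,q)\leq4n$. Otherwise Lemma \ref{rectangle}, used twice, gives $\hd(p,q)\leq2\lambda$. The criterion applies, and its last conclusion gives \eqref{between}.
\end{proof}

Let $V^*$ be the set of vertices of positive height. The only neighbors of $gA_\emptyset$ in $\hC$ are the vertices $gA_{\{s\}}$. If $\G$ is connected, any two of these are joined by a path of length at most $2n$ through vertices $gA_T$ with $T\neq\emptyset$. This gives the following observation.
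\begin{itemize}
\item[($\dagger$)] If $\G$ is connected, any $x,y\in V^*$ are joined by a sequence in $V^*$ with at most $n\,\hd(x,y)$ steps, in which consecutive stabilizers intersect non-trivially.
\end{itemize}

Suppose now that $A$ is of FC-type and of infinite type. The \emph{complex of parabolic subgroups} $\mathcal P$ is the flag complex whose vertices are the irreducible parabolic subgroups of finite type. Two vertices $P,Q$ are adjacent when the generators $z_P,z_Q$ of their centers commute \cite{MW}.

\begin{theorem}\label{thm:curve}
Let $A$ be of FC-type and of infinite type, with $\G$ connected. Then $\mathcal P$ is quasi-isometric to $\hC$, and hence is hyperbolic.
\end{theorem}

\begin{proof}
Send $P$ to a vertex $x_P$ with stabilizer $P$. If $z_P$ and $z_Q$ commute, then $z_Q$ preserves $\Fix(z_P)$, and the gate of $x_Q$ in $\Fix(z_P)$ is fixed by both. So $\hd(x_P,x_Q)\leq2$.

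In the other direction, send $x\in V^*$ to an irreducible factor $P_x$ of $G_x$. Suppose that $G_x\cap G_y\neq1$. In FC-type, the intersection of two finite type parabolic subgroups is again a finite type parabolic subgroup \cite{MW}. Let $R$ be an irreducible factor of $G_x\cap G_y$. Then $z_R$ commutes with $z_{P_x}$ and $z_{P_y}$, which are central in $G_x$ and $G_y$. So $P_x$ and $P_y$ are at distance at most $2$, and by ($\dagger$) this map is also Lipschitz. The two compositions move points by at most $1$, and every vertex of $\hC$ is within $1$ of $V^*$.
\end{proof}

\section{Loxodromic Elements}

The word \emph{loxodromic} will always refer to $\hC$, unless another hyperbolic space is named. Recall that a loxodromic element $g$ is \emph{WPD} if, for each $\epsilon$ and each point $o$, there is $M$ such that only finitely many group elements move both $o$ and $g^Mo$ by at most $\epsilon$. The stabilizer of its pair of endpoints is then virtually cyclic, and so is its centralizer \cite{BF}.

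\begin{lemma}\label{wpd}
The action of $A$ on $\hC$ has the following property.
\begin{itemize}
\item[($*$)] For every $\epsilon$ there is $R$ such that, if $x,y$ are at distance at least $R$, then only finitely many elements move both $x$ and $y$ by at most $\epsilon$.
\end{itemize}
In particular, every loxodromic element is WPD.
\end{lemma}

\begin{proof}
By Lemma \ref{invariant}, the gate map onto any convex subcomplex is $\lambda$-Lipschitz for $\hd$. Suppose that $\hd(x,y)>2\lambda\epsilon+\lambda$ and that $f$ moves $x$ and $y$ by at most $\epsilon$. Let $x',y'$ be the gates of $fx,fy$ in $I(x,y)$. Then $\hd(x',y')>\lambda$, and $\Sep(x',y')\subseteq\Sep(fx,fy)$. So $f^{-1}$ restricts to a map $\Sep(x',y')\to\Sep(x,y)$. There are finitely many possibilities for $x'$, $y'$ and this map. If $f$ and $f'$ give the same data, then $f'f^{-1}$ stabilizes every member of $\Sep(x',y')$, and Lemma \ref{invariant} gives $f=f'$.
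\end{proof}

For $a\in A$, let $Q_\epsilon(a)$ be the set of vertices $x$ with $\hd(x,ax)\leq\epsilon$. It is invariant under the centralizer of $a$.

\begin{lemma}\label{quasifixed}
Let $a\neq1$ be an element that is not loxodromic. Then $Q_\epsilon(a)$ has diameter at most $\rho(\epsilon)=2\epsilon+16B+2\lambda$, and it is non-empty for $\epsilon\geq12B$.
\end{lemma}

\begin{proof}
We first find a non-empty $a$-invariant convex subcomplex $Z$ of $\hd$-diameter at most $12B$. If $a$ fixes a vertex, take $\Fix(a)$. Otherwise let $\ell$ be an axis, and let $Z$ be the union of the intervals $I(p,q)$ with $p,q\in\ell$. Suppose that $\hd(p,q)>4B$ for some $p,q\in\ell$, and choose a power $b$ of $a$ with $q\in I(p,bp)$. By \eqref{between}, $\hd(p,bp)>2B$ and
\[\hd(p,b^{j+1}p)\geq\hd(p,b^jp)+\hd(p,bp)-2B\qquad(j\geq1).\]
This would make $a$ loxodromic. So $\ell$ has diameter at most $4B$, and \eqref{between} bounds the diameter of $Z$ by $12B$.

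Given a vertex $x$, let $p$ be its gate in $Z$, and let $m$ be the median of $x,ax,p$. Take $h\in\Sep(p,m)$, and let $h^+$ be the side containing $x$ and $ax$. Then $h^+$ and $ah^+$ both contain $ax$, and both miss $Z$. Since $h$ and $ah$ do not cross, one of these half-spaces contains the other. They are at the same distance from $Z$, so they are equal. Lemma \ref{invariant} now gives $\hd(p,m)\leq\lambda$. As $m\in I(x,ax)$, we obtain $\hd(x,Z)\leq\hd(x,ax)+2B+\lambda$, and the lemma follows.
\end{proof}

When $\G$ is not a join, the axes built in \cite{CM} supply loxodromic elements. To cover all irreducible groups we add a minimality argument of the kind used in \cite{MO,CMM}.

\begin{lemma}\label{lox}
If $A$ is irreducible and $\G$ is connected but is not a clique, then $A$ contains two independent loxodromic elements and has trivial center.
\end{lemma}

\begin{proof}
Choose non-adjacent generators $s,t$, and put $X=\lk(s)$. We use two trees: $\mathcal T_s$, and the Bass--Serre tree of
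\[W=W_{S\smallsetminus\{s\}}*_{W_X}W_{X\cup\{s\}}.\]
In both, the action is transitive on edges and has two orbits of vertices. Neither tree has leaves, because $s,t\notin X$. So each finite path lies on the axis of some element: extend it to a path with an odd number of edges, at least three, and send the first edge to the last.

In the tree for $W$, the pointwise stabilizer of a path is parabolic. Choose a path $\sigma$, with at least one edge, whose stabilizer $P$ has least rank. Every finite path containing a translate $w\sigma$ then has stabilizer $wPw^{-1}$. Let $f$ have an axis containing $\sigma$. Since $\sigma$ and $f\sigma$ lie on a common path, $f$ normalizes $P$. For any $w\in W$ and large $j$, the paths $f^{-j}\sigma$ and $wf^j\sigma$ also lie on a common path: a line joining the ends $f^-$ and $wf^+$ if these differ, and a ray if they agree. Hence $w$ normalizes $P$. A proper normal parabolic subgroup of an irreducible Coxeter group is trivial. Looking at the first and last edges of $\sigma$, we find $w$ with $W_X\cap wW_Xw^{-1}=1$.

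Godelle \cite{Go} shows that $A_X\cap\kappa(w)A_X\kappa(w)^{-1}$ is parabolic, in every Artin group. Its image in $W$ is trivial, so it is trivial. Thus two edges $h,h'$ of $\mathcal T_s$ have trivial common stabilizer. Let $g\in A$ have an axis in $\mathcal T_s$ containing both. Choose $L\geq2$ so that any $L$ consecutive edges of this axis include some pair $g^jh,g^jh'$. Adjacent vertices of $\hC$ are then separated by fewer than $L$ edges of the axis, since a non-trivial element fixing two vertices stabilizes all hyperplanes between them. On the other hand, at least $j$ of these edges separate $x$ from $g^jx$. So $g$ is loxodromic.

Since $g$ is WPD and $A$ is not virtually cyclic, some conjugate of $g$ is independent of $g$. A central element $z\neq1$ could not be loxodromic, so $A$ would preserve the bounded non-empty set $Q_{12B}(z)$. This is impossible.
\end{proof}

\section{Automorphism Groups}

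Automorphisms need not preserve the vertex stabilizers of $\CC$; transvections of right-angled Artin groups show this. We will prove that they nevertheless send vertex stabilizers to subgroups with bounded orbits in $\hC$. In FC-type this follows from the existence of centers. In general we need an algebraic way to recognize that an element fixes a vertex of $\CC$.

\begin{definition}
An element $a$ is \emph{rigid} if the following holds for every $u\in A$. If, for each $y$ commuting with $a$, there are integers $p\neq0$ and $q$ such that $u$ commutes with $y^pa^q$, then $u$ commutes with $a$.
\end{definition}

Rigidity is clearly preserved by automorphisms.

\begin{lemma}\label{rigidgen}
Suppose that $A$ has the intersection property. If $T$ is an irreducible clique with $|T|\geq3$, then every $s\in T$ is rigid.
\end{lemma}

\begin{proof}
Each element $c$ lies in a smallest parabolic subgroup, its \emph{closure}, which is normalized by the centralizer of $c$. To detect rank, assign to a letter $r^{\pm1}$ following a prefix $v$ the reflection $\theta(vrv^{-1})$, with sign $\pm1$. The signed number of occurrences of each reflection depends only on the group element. For a pure element of a parabolic subgroup of rank at most one, at most one of these numbers is non-zero.

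Let $u$ satisfy the hypothesis in the definition, with $a=s$. By squaring, we may always take $p$ and $q$ even. Choose $t\in T$ with $m=m_{st}\geq3$. The pure element $z=(st)^m$ is central in $A_{\{s,t\}}$, so $u$ commutes with some $z^ps^q$. In this element, each of the $m-1$ reflections of $W_{\{s,t\}}$ other than $s$ has count $2p$. Its closure is therefore $A_{\{s,t\}}$, and $u$ normalizes this subgroup.

If $m_{st'}\geq3$ for another $t'\in T$, then $u$ also normalizes $A_{\{s,t'\}}$, and hence the intersection $\langle s\rangle$. Otherwise there is $r\in T\smallsetminus\{s,t\}$ with $m_{rs}=2$ and $m_{rt}\geq3$, and $u$ commutes with some $r^ps^q$. If $q\neq0$, the closure of this element is $A_{\{r,s\}}$, and again $u$ normalizes $\langle s\rangle$. If $q=0$, then $u$ normalizes $\langle r\rangle$, and exponent sums show that it commutes with $r$. So $u$ normalizes $A_{\{s,t\}}\cap rA_{\{s,t\}}r^{-1}$. This parabolic subgroup contains $s$, and it is proper in $A_{\{s,t\}}$ because $r$ does not normalize $W_{\{s,t\}}$. It thus equals $\langle s\rangle$.

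In all cases $u$ normalizes $\langle s\rangle$, and so it commutes with $s$.
\end{proof}

\begin{lemma}\label{rigidfix}
If $A$ has the intersection property, then every rigid element fixes a vertex of $\CC$.
\end{lemma}

\begin{proof}
Suppose that $a$ fixes no vertex, and let $\ell$ be an axis. Let $\mathcal H$ be the set of hyperplanes crossing $\ell$. If $h\in\mathcal H$, then $h$ and $ah$ do not cross, so $ah^+\subsetneq h^+$ for one side $h^+$ of $h$. Conversely, if $ah^+\subsetneq h^+$, then every $\langle a\rangle$-orbit of vertices meets both sides of $h$, and $h\in\mathcal H$. Thus the centralizer of $a$ permutes $\mathcal H$. This set consists of finitely many $\langle a\rangle$-orbits.

Apply Lemma \ref{rectangle} to two distant vertices of $\ell$. It gives a peak $v$ whose hyperplanes $h_1,h_2$ lie in $\mathcal H$. Let $D$ be the intersection of their stabilizers. The coset $v$ contains a bridge between the cosets of $h_1$ and $h_2$. By Proposition \ref{bridge}(2), some $u\in G_v$ centralizes $D$ and moves $h_1$.

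Let $y$ commute with $a$. Some $y^p$ with $p\geq1$ preserves each $\langle a\rangle$-orbit in $\mathcal H$, so some $b=y^pa^q$ stabilizes $h_1$. Write $bh_2=a^jh_2$. For all $k\in\Z$, the hyperplanes $b^kh_2=a^{jk}h_2$ lie on the same side of $h_1$. If $j\ne0$, they cross $\ell$ on both sides of $h_1$, which is absurd. So $j=0$, $b\in D$, and $u$ commutes with $b$.

If $u$ commuted with $a$, it would fix the orbit $\langle a\rangle v$, which meets both sides of $h_1$. It would then stabilize $h_1$. So $u$ does not commute with $a$, and $a$ is not rigid.
\end{proof}

\begin{lemma}\label{cliques}
Suppose that $\G$ is connected, that $n\geq2$, and that $A$ is of FC-type or has the intersection property. For every $\varphi\in\Aut(A)$ and every clique $T$, the group $\varphi(A_T)$ has bounded orbits in $\hC$.
\end{lemma}

\begin{proof}
We may take $T$ maximal, so that $|T|\geq2$. If $a\ne1$ has a centralizer that is not virtually cyclic, then $a$ is not loxodromic, and Lemma \ref{quasifixed} shows that this centralizer has bounded orbits.

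If $A_T$ is of finite type, apply this to the image of a non-trivial central element. If $A_T=A_{T_1}\times A_{T_2}$ is reducible, apply it to the image of a generator from each factor. Both groups $\varphi(A_{T_i})$ then have bounded orbits, and so does their product. These cases cover FC-type, as well as all cliques of size two.

In the remaining case, $T$ is irreducible, $|T|\geq3$, and $A$ has the intersection property. By Lemmas \ref{rigidgen} and \ref{rigidfix}, each $\varphi(s)$ with $s\in T$ fixes a vertex of $\CC$, and hence a vertex of every tree $\mathcal T_r$. Suppose that some $\varphi(st)$, with $s,t\in T$, translates along a line in $\mathcal T_r$. The elements $\varphi(s)$ and $\varphi(t)$ commute with $\varphi(st)^{m_{st}}$, so they act on this line by translations. Having fixed points, they fix it pointwise, which is a contradiction. By Serre's lemma \cite[I.6.5]{Se}, $\varphi(A_T)$ fixes a vertex in each $\mathcal T_r$. The metric $d$ is the sum of the distances in these trees, so $\varphi(A_T)$ has bounded orbits in $\CC$, and therefore in $\hC$.
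\end{proof}

\begin{proposition}\label{action}
Under the hypotheses of Lemma \ref{cliques}, $\Aut(A)$ has a hyperbolic Cayley graph $\mathcal Z$, for a possibly infinite generating set, with a quasi-isometry $\mathcal Z\to\hC$. This map is coarsely $A$-equivariant, where $A$ acts on $\mathcal Z$ through inner automorphisms.
\end{proposition}

\begin{proof}
Bounded sets in a hyperbolic graph have quasi-centers \cite[III.$\Gamma$.3.3]{BH}. So there is $\epsilon_0$ such that, for every subgroup $H$ with bounded orbits, the set
\[Q(H)=\{x\in V^*\mid \operatorname{diam}(Hx)\leq\epsilon_0\}\]
is non-empty. Put $K=\rho(\epsilon_0)$. If two such subgroups $H,H'$ intersect non-trivially, then $Q(H)\cup Q(H')$ has diameter at most $K$, by Lemma \ref{quasifixed}.

For $\varphi\in\Aut(A)$ and $x\in V^*$, use Lemma \ref{cliques} to choose $\varphi_*x\in Q(\varphi(G_x))$. Write $\iota_g$ for conjugation by $g$. The following estimates hold, with constants independent of the automorphisms and points involved:
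\begin{enumerate}
\item $\hd(\varphi_*x,\varphi_*y)\leq nK\,\hd(x,y)$;
\item $\hd(\varphi_*(gx),\varphi(g)\varphi_*x)\leq K$ and $\hd((\iota_g)_*x,gx)\leq K$;
\item $\hd((\varphi\psi)_*x,\varphi_*\psi_*x)\leq\rho(nK\epsilon_0+K)$.
\end{enumerate}
The first follows from ($\dagger$). In each estimate of (2), the two points lie in the same set $Q(H)$. For (3), take $1\neq a\in G_x$. The element $\psi(a)$ moves $\psi_*x$ by at most $\epsilon_0$. By (1) and (2), $\varphi\psi(a)$ moves $\varphi_*\psi_*x$ by at most $nK\epsilon_0+K$. It also moves $(\varphi\psi)_*x$ by at most $\epsilon_0$, so Lemma \ref{quasifixed} applies.

Fix $o\in V^*$ and put $O(\varphi)=\varphi_*o$. By (2) and (3), $O$ is coarsely $A$-equivariant, and the images of the inner automorphisms are coarsely dense. By (1) and (3), there is $C$ with
\begin{equation}\label{left}
\hd(O(\alpha\varphi),O(\alpha\psi))\leq C\,\hd(O(\varphi),O(\psi))+C
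\end{equation}
for all $\alpha,\varphi,\psi$. Let $\Sigma=\{\varphi\mid\hd(O(1),O(\varphi))\leq R\}$, with $R$ large. Given $\varphi$ and $\psi$, approximate the vertices of a geodesic from $O(\varphi)$ to $O(\psi)$ by points $O(\varphi_i)$, starting with $\varphi$ and ending with $\psi$. Inequality \eqref{left}, with $\alpha=\varphi_i^{-1}$, shows that $\varphi_i^{-1}\varphi_{i+1}\in\Sigma$. So $\Sigma$ generates $\Aut(A)$, and the word distance from $\varphi$ to $\psi$ is at most $\hd(O(\varphi),O(\psi))+1$. Conversely, \eqref{left} shows that $O$ is Lipschitz for the word metric. Thus $O$ is a quasi-isometry.
\end{proof}

It remains to find an element that is WPD for the whole automorphism group. We use a word in which one long block recurs, and whose prefixes generate $A$. A related use of long overlaps of axes appears in \cite{GH}.

\begin{lemma}\label{promote}
Let a group $G$ act on a $\delta$-hyperbolic graph, and let $N$ be a finitely generated normal subgroup with trivial centralizer in $G$. Suppose that $N$ contains two independent loxodromic elements and that its action satisfies $(*)$. Then $N$ contains a loxodromic element that is WPD for $G$.
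\end{lemma}

\begin{proof}
Fix a vertex $o$ and a loxodromic element $f\in N$, with endpoints $f^\pm$. Some $h\in N$ moves both endpoints off $\{f^+,f^-\}$. Replacing any generator $u$ with $uf^+=f^-$ by the pair $h,hu$, we obtain generators $u_1,\dots,u_k$ of $N$ with $u_if^+\neq f^-$. The words $f^ju_if^{j'}$, for $j,j'\geq0$, then trace uniform quasi-geodesics from $o$. Put
\[g=f^pu_1f^pu_2\cdots f^pu_k.\]
By the local-to-global property, for large $p$ the periodic word $\cdots ggg\cdots$ traces a quasi-geodesic whose constants do not depend on $p$. So $g$ is loxodromic. Let $\Omega$ be the set of prefixes of the word $g^2$. There is $B'$, independent of $p$, such that $\Omega o$ lies within $B'$ of any geodesic from $g^{-M}o$ to $g^Mo$, for all $M\geq2$. Put $\eta=2B'+12\delta+1$. Take $p$ so large that the distance from $o$ to $f^{p-1}o$ is at least the constant given by $(*)$ for $2\eta$.

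We first show that the set $\Phi$ of elements of $G$ moving every point of $\Omega o$ by at most $\eta$ is finite. Let $w$ be $f$ or one of the prefixes $f^pu_1\cdots f^pu_i$. These elements generate $N$, and both $w$ and $wf^{p-1}$ lie in $\Omega$. If $\varphi\in\Phi$, then $\varphi$ and $w^{-1}\varphi w$ each move $o$ and $f^{p-1}o$ by at most $\eta$. So the element $\varphi^{-1}w^{-1}\varphi w$ of $N$ moves these two points by at most $2\eta$. By $(*)$, there are finitely many possibilities for $\varphi^{-1}w\varphi$. As $N$ has trivial centralizer, $\Phi$ is finite.

Now fix $\epsilon$, take $M$ large, and let $\gamma$ be a geodesic from $g^{-M}o$ to $g^Mo$. Suppose that $\varphi\in G$ moves both ends by at most $\epsilon$. For $t$ farther than $\epsilon+2\delta$ from the ends, $\varphi\gamma(t)$ is within $2\delta$ of some $\gamma(t+\tau(t))$, with $|\tau(t)|\leq\epsilon+2\delta$. If two such parameters are more than $2\epsilon+4\delta$ apart, their values of $\tau$ differ by at most $4\delta$. Fix one such parameter near the start of $\gamma$, and call its value $\tau_\varphi$. For $M$ large, $\varphi\gamma(t)$ is then within $6\delta$ of $\gamma(t+\tau_\varphi)$ whenever $\gamma(t)$ is within $B'$ of $\Omega o$.

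Sort these elements $\varphi$ by the integer part of $\tau_\varphi$, which takes finitely many values. If $\varphi$ and $\psi$ are in the same class, then $\varphi^{-1}\psi$ moves each such $\gamma(t)$ by at most $12\delta+1$, and so lies in $\Phi$. Each class is therefore finite, and $g$ is WPD.
\end{proof}

We can now assemble the main result.

\begin{theorem}\label{thm:aut}
Let $A_\G$ be an irreducible Artin group such that $\G$ is not a clique. If $A_\G$ is of FC-type or has the intersection property, then $\Aut(A_\G)$ is acylindrically hyperbolic.
\end{theorem}

\begin{proof}
If $\G$ is disconnected, then $A$ is a free product of two infinite groups. It has infinitely many ends, and this case is the theorem of Genevois and Horbez \cite{GH}.

Suppose that $\G$ is connected. By Lemma \ref{lox}, $A$ has trivial center. It is thus a normal subgroup of $\Aut(A)$ with trivial centralizer. By Lemmas \ref{wpd} and \ref{lox}, the action of $A$ on $\hC$ satisfies $(*)$ and has two independent loxodromic elements. Both properties pass to the graph $\mathcal Z$ of Proposition \ref{action}. Lemma \ref{promote} then gives a loxodromic WPD element for the action of $\Aut(A)$ on $\mathcal Z$. A group with such an element is acylindrically hyperbolic unless it is virtually cyclic \cite[Theorem 1.2]{Os}.
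\end{proof}

\section{Remarks on Related Questions}

Irreducibility cannot be dropped from Theorem \ref{thm:aut}. Suppose that $A=A_1\times A_2$, where $A_1$ satisfies the hypotheses of the theorem and $A_2$ is a non-trivial Artin group. If $A_2$ is not abelian, the inner automorphisms of $A$ form a product of two infinite groups. If $A_2$ is abelian, it is the center of $A$, and $\operatorname{Hom}(A_1,A_2)$ is an infinite abelian normal subgroup of $\Aut(A)$. Neither kind of normal subgroup occurs in an acylindrically hyperbolic group \cite{Os}.

A group has \emph{property $R_\infty$} if, for every automorphism $\varphi$, the action $g\cdot x=gx\varphi(g)^{-1}$ has infinitely many orbits. See \cite{Sor} for the Artin groups previously known to have this property.

\begin{corollary}
Let $A$ be as in Theorem \ref{thm:aut}. The $\Aut(A)$-invariant homogeneous quasimorphisms on $A$ form an infinite-dimensional space, and $A$ has property $R_\infty$.
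\end{corollary}

\begin{proof}
Fournier-Facio and Wade \cite{FW} prove the first statement for every group whose automorphism group is acylindrically hyperbolic and whose inner automorphism group is infinite. A non-zero invariant homogeneous quasimorphism is unbounded on $A$, but it is bounded on each set $\{gx\varphi(g)^{-1}\mid g\in A\}$. So there are infinitely many such sets.
\end{proof}

When $\G$ is a clique, $\CC$ is bounded, and a different space is needed for both problems. In particular, Theorem \ref{thm:curve} does not address the finite type case of the hyperbolicity conjecture.

\end{document}
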